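\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}

\newcommand{\axiom}[1]{\mathsf{#1}}
\newcommand{\CH}{\axiom{CH}}
\newcommand{\PFA}{\axiom{PFA}}
\newcommand{\MA}{\axiom{MA}}
\newcommand{\BA}{\axiom{BA}}
\newcommand{\ZFC}{\axiom{ZFC}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{\mathord{\restriction}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\title{A real Hagendorf order in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear order is \emph{Hagendorf} if it is strictly indecomposable to the right, every strictly smaller order fits into one of its proper initial segments, and it is nevertheless not well-ordered.

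J. Schilhan and T. Weinert recently obtained Hagendorf suborders of the real line from $\diamondsuit$ and from $\PFA$. We give a short construction that needs neither hypothesis. Hagendorf's problem is thereby settled in $\ZFC$, as is its restriction to real types, which was singled out by J. Larson. We also give a brief derivation of a Hagendorf order of size $\aleph_1$ from Baumgartner's Axiom.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}

An indecomposable ordinal is too long to fit into any of its proper initial segments, but only just: everything shorter does fit. In the 1970s, Hagendorf asked whether this behaviour is peculiar to well-orders. The first counterexamples were found this year by Schilhan and Weinert, cf.\ \cite{SW}. All of them rest on additional axioms, and those which are sets of reals are the hardest to obtain. The purpose of this paper is to show that a counterexample on the real line can be had by classical means.

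\subsection{Basic notions}

For linear orders $K$ and $L$, we write $K \leq L$ if there is a strictly increasing map from $K$ to $L$, and $K < L$ if, in addition, $L \not\leq K$. The reverse of $L$ is $L^*$, and $K + L$ is a copy of $K$ followed by a copy of $L$. Products $K \times L$ are ordered lexicographically, so that $\omega \times L = L + L + \cdots$. An order is \emph{real} if it embeds into $\mathbb{R}$, and $\cont$ denotes $2^{\aleph_0}$.

An order $X$ is \emph{strictly indecomposable to the right} if every decomposition $X = I + F$ with $F \neq \emptyset$ satisfies $X \leq F$ and $X \not\leq I$.

\subsection{Hagendorf's Problem}

We use the terminology of \cite{SW}.

\begin{definition}
A linear order $X$ is \emph{Hagendorf} if
\begin{enumerate}
\item $X$ is strictly indecomposable to the right,
\item $S + 1 \leq X$ for every $S < X$,
\item $X$ is not well-ordered.
\end{enumerate}
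\end{definition}

\begin{quest}[Hagendorf, see \cite{Larson}]
Is there such an order?
\end{quest}

Galvin ruled out countable examples and Larson ruled out scattered ones, cf.\ \cite{Larson}. She drew attention to two remaining classes, the real orders and the $\sigma$-scattered orders, i.e.\ countable unions of scattered ones. Schilhan and Weinert found examples of size $\aleph_1$ under Baumgartner's Axiom $\BA$ and, by an argument of Ervin, under $\MA_{\aleph_1}$. They found a real example in a model of Abraham, Rubin and Shelah. Their principal constructions give real Hagendorf orders from $\diamondsuit$ and from $\PFA$ \cite[Theorems 4.6 and 5.3]{SW}. They left open whether $\ZFC$ provides any Hagendorf order, real or not.

\subsection{Further background}

The standard way of producing a set of reals with few self-maps is to list all candidate maps and defeat them one at a time. It goes back to Sierpi\'nski \cite{Sierpinski} and was applied to order-embeddings by Dushnik and Miller \cite{DM}. For versions in which the set is also made homogeneous, see van Mill \cite{vanMill}. Lemma~\ref{lem:Y} below is a routine instance of this technique.

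Apart from basic properties of Borel sets, we only use the Baire Category Theorem and the perfect set theorem for analytic sets, in the following form (see \cite[14.4 and 29.1]{Kechris}).

\begin{fact}[Suslin]\label{fact:suslin}
Let $N$ be a Polish space, $B \subseteq N$ a Borel set and $\varphi \colon B \to N$ a Borel map. Then $\varphi[B]$ is countable or contains a homeomorphic copy of $2^\omega$.
\end{fact}

\subsection{This Paper}

Our main result is a theorem of $\ZFC$.

\begin{thm}\label{thm:main}
There is a Hagendorf order $X \subseteq \mathbb{R}$ of size $\cont$.
\end{thm}

This contains both the $\diamondsuit$ theorem and the $\PFA$ theorem of \cite{SW}. The proof consists of Proposition~\ref{prop:alt} and Section~\ref{sec:real}, and quotes no result of that paper.

Several ideas do come from there. Our order has the form $A + A^* + A + A^* + \cdots$, which is the pattern Ervin used with a minimal Countryman line in place of $A$ \cite[Theorem 3.7]{SW}. From the $\diamondsuit$ construction we take the use of maps which embed the complement of a countable dense set while sending that set outside the order. We also follow it in using Baire category to identify an unwanted embedding, on some interval, with a composition of the given maps.

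Two changes make the proof short. First, the homogeneity maps in \cite{SW} may only move points to the right. Whether a countable set can be removed then depends on a density condition involving all compositions of the maps built so far. This condition has to be preserved at every stage, and suitable sets have to be guessed by a diamond sequence. In an alternating sum, the block $A$ can be invariant under a \emph{group} of translations. Then \emph{every} countable dense set can be removed, and there is nothing to preserve or to guess. Second, we write down all the required maps by one formula, in such a way that a value determines both the map and its argument. This replaces the back-and-forth and forcing arguments, and it is why no assumption on $\cont$ is needed.

Section~\ref{sec:alt} treats alternating sums and, as an illustration, reproves the result on $\BA$. Section~\ref{sec:real} constructs $A$. The last section records some consequences and what remains open.

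\section{Alternating sums}\label{sec:alt}

\subsection{General considerations}

The following is an abstract form of Ervin's argument; compare also the discussion preceding \cite[Corollary 3.9]{SW}.

\begin{prop}\label{prop:alt}
Let $L_0$ and $L_1$ be linear orders such that, for both $i < 2$,
\begin{enumerate}
\item $L_i \not\leq L_{1-i}$,
\item $\omega \times L_i \leq L_i$,
\item every $S \subseteq L_i$ satisfies $L_i \leq S$ or $S \leq L_{1-i}$.
\end{enumerate}
Then $X = L_0 + L_1 + L_0 + L_1 + \cdots$ is Hagendorf.
\end{prop}

\begin{proof}
Call the summands \emph{blocks}. By (1), they are non-empty, and $X$ is not well-ordered since it has two incomparable suborders.

A non-empty final segment of $X$ contains all but finitely many blocks, so $X$ embeds into it. Suppose that $X$ embeds into a proper initial segment. The image meets only finitely many blocks, and the last of these receives a non-empty final segment of $X$. Hence both $L_0$ and $L_1$ embed into that block, contrary to (1).

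Now let $S \subseteq X$ with $X \not\leq S$. Call a block \emph{full} if it embeds into its intersection with $S$. If there were infinitely many full blocks of each kind, we would have $X \leq S$. So for some $i$ and $m$, no copy of $L_i$ after the first $m$ blocks is full. By (3), the intersection of $S$ with any block after the first $m$ embeds into $L_{1-i}$. By (2), so does the sum of all these intersections. Thus $S$ embeds into the first $m+2$ blocks, and $S + 1 \leq X$.
\end{proof}

\subsection{Baumgartner's Axiom}

This subsection is not needed for Theorem~\ref{thm:main}. The axiom $\BA$, from \cite{Baumgartner}, says that all sets of reals meeting every open interval in exactly $\aleph_1$ points are order-isomorphic. It has the well-known consequence that every real order of size at most $\aleph_1$ embeds into every uncountable real order.\footnote{Any set of reals of size at most $\aleph_1$ can be enlarged to a set as in $\BA$. Conversely, given a set of size $\aleph_1$, delete the countably many points which are not two-sided condensation points. The rest has $\aleph_1$ points in every interval and has Dedekind completion isomorphic to $\mathbb{R}$, so it is isomorphic to a set as in $\BA$.}

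\begin{thm}[{\cite[Theorem 3.2]{SW}}]
Under $\BA$, some order of size $\aleph_1$ is Hagendorf.
\end{thm}

\begin{proof}
Take $B \subseteq \mathbb{R}$ of size $\aleph_1$, and let $L_0 = B \times \omega$ and $L_1 = B \times \omega^*$. We check the hypotheses of Proposition~\ref{prop:alt} for $i = 0$. For $i=1$, exchange $\omega$ and $\omega^*$.

An embedding of $L_0$ into $L_1$ would send each fibre $\{b\} \times \omega$ to a set with at least two different first coordinates. Choosing a rational strictly between them would inject $B$ into $\Q$. This gives (1), and (2) follows from $\omega \times B \leq B$.

For (3), let $S \subseteq L_0$. If uncountably many fibres of $S$ are infinite, then $B$ embeds into the set of their indices, so $L_0 \leq S$. Otherwise, obtain $S'$ from $S$ by collapsing each non-empty finite fibre to a point. Then $S'$ is a set of reals with countably many points replaced by copies of $\omega$, and is therefore real. Hence $S' \leq B$ and $S \leq S' \times \omega^* \leq L_1$.
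\end{proof}

\section{A real Hagendorf order}\label{sec:real}

\begin{thm}\label{thm:A}
There is a real order $A$ of size $\cont$ such that
\begin{enumerate}
\item $A \not\leq A^*$,
\item $\mathbb{Z} \times A \leq A$,
\item every $S \subseteq A$ satisfies $A \leq S$ or $S \leq A^*$.
\end{enumerate}
\end{thm}

Each of these properties passes from $A$ to $A^*$ by reversal, so Proposition~\ref{prop:alt} applies to $L_0 = A$ and $L_1 = A^*$. An $\omega$-sum of real orders is real. Thus Theorem~\ref{thm:main} follows from Theorem~\ref{thm:A}, which we now prove.

\subsection{The setting}

We work in $N = \Q^\omega$, with the lexicographic order and coordinatewise addition. For $s \in \Q^{<\omega}$, the \emph{cone} $[s] = \{x \in N : s \subseteq x\}$ is convex. The cones generate a Polish topology without isolated points, and ``dense'' will mean meeting every cone. A convex set is Borel, since it is open once its endpoints, if any, are removed. Put
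\begin{align*}
G &= \{x \in N : x(n) = 0 \text{ for all but finitely many } n\},\\
R &= \{x \in N : x(n) = 0 \text{ for infinitely many } n\}.
\end{align*}
Then $G$ is a countable dense subgroup, and translations preserve the order and the topology. Any two points of $N$ have a point of $G$ strictly between them, so $N$ is a real order. A set $Z \subseteq N$ is \emph{invariant} if $Z + G = Z$. The set $R$ is an invariant dense $G_\delta$.

The next lemma contains the only transfinite recursion of the proof.

\begin{lemma}\label{lem:Y}
There is an invariant set $Y \subseteq N$ such that, whenever $B \subseteq N$ is Borel and $\varphi \colon B \to N$ is a Borel map with $\varphi[B \cap Y] \subseteq Y$, the set
\[
M(\varphi) = \{\varphi(x) : x \in B,\ \varphi(x) \notin x + G\}
\]
is countable. Moreover, $Y$ meets every uncountable Borel set in $\cont$ points.
\end{lemma}

\begin{proof}
Let $\langle \varphi_\alpha : \alpha < \cont \rangle$ list the Borel maps with Borel domain for which $M(\varphi_\alpha)$ is uncountable. By Fact~\ref{fact:suslin}, each $M(\varphi_\alpha)$ has size $\cont$. At stage $\alpha$, choose $y_\alpha \in M(\varphi_\alpha)$ outside the set
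\[
\bigcup_{\beta < \alpha} \bigl( (x_\beta + G) \cup \varphi_\alpha[(y_\beta + G) \cap \dom \varphi_\alpha] \bigr),
\]
which has size at most $|\alpha| + \aleph_0 < \cont$. Then choose $x_\alpha$ with $\varphi_\alpha(x_\alpha) = y_\alpha \notin x_\alpha + G$. These choices ensure that $y_\alpha \notin x_\beta + G$ for all $\alpha, \beta < \cont$. Let $Y = \bigcup_{\alpha < \cont} (x_\alpha + G)$. Each $\varphi_\alpha$ sends the point $x_\alpha \in Y$ outside $Y$, which proves the first assertion.

If an uncountable Borel set $B$ missed $Y$, the map $x \mapsto x + (1,1,\dots)$ on $B$ would contradict that assertion. Finally, an uncountable Borel set contains a copy of $2^\omega \cong 2^\omega \times 2^\omega$, hence $\cont$ disjoint uncountable Borel sets, and $Y$ meets each of them.
\end{proof}

Fix such a $Y$ and split it into
\[
P = Y \cap R \qquad\text{and}\qquad T = Y \setminus R.
\]
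Both parts are invariant and have size $\cont$. Also, $P$ is non-meager, since otherwise $R \setminus P$ would contain a comeager, hence uncountable, Borel set, and this set would miss $Y$. The points of $P$ will generate $A$, and the points of $T$ will serve as names for order-reversing maps.

To define these maps, fix strictly decreasing functions $e_{u,s} \colon \Q \to \Q \setminus \{0\}$, for $u,s \in \Q^{<\omega}$, with pairwise disjoint ranges.\footnote{Give each of the countably many pairs $(u,s)$ its own interval $(k,k+1)$, $k \in \omega$.} For $t \in N$, define $h_t \colon N \to N$ by
\[
h_t(x)(n) = e_{t \res (n+1),\, x \res n}\bigl(x(n)\bigr).
\]
The following are immediate.
\begin{enumerate}
\item[(H1)] $h_t$ is strictly decreasing.
\item[(H2)] $h_t(x)(n) = h_{t'}(x')(n)$ if and only if $t \res (n+1) = t' \res (n+1)$ and $x \res (n+1) = x' \res (n+1)$.
\item[(H3)] $g + h_t(x) \notin R$ for every $g \in G$.
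\end{enumerate}
The device in (H2), where each entry records all earlier ones, is familiar from the construction of almost disjoint families.

\subsection{The construction}

Fix an injection $C \mapsto t_C$ from the collection of countable dense subsets of $N$ into $T$.

\begin{definition}\label{def:A}
Let $A$ be the smallest invariant subset of $N$ which contains $P$ and satisfies
\begin{equation}\tag{$*$}
h_{t_C}[A \setminus C] \subseteq A \quad \text{for every countable dense } C \subseteq A.
\end{equation}
\end{definition}

There is a smallest such set, because $N$ meets the requirements and they are preserved by intersections. Clearly $A$ is a real order of size $\cont$.

\begin{lemma}\label{lem:dich}
$A$ satisfies (2) and (3) of Theorem~\ref{thm:A}.
\end{lemma}

\begin{proof}
We first show that $A \leq A \cap [s]$ for every $s \in \Q^n$. Take an order-embedding $j$ of the countable order $\Q^{n+1}$ into $\Q$. The map
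\[
u^\frown z \mapsto s^\frown \langle j(u) \rangle^\frown z \qquad (u \in \Q^{n+1},\ z \in N)
\]
is strictly increasing and changes only the first $n+1$ entries of its argument. By invariance, it sends $A$ into $A \cap [s]$. Applying this to the cones $[\langle k \rangle]$, $k \in \mathbb{Z}$, gives (2). For (3), let $S \subseteq A$.

\underline{Case 1}: $A \setminus S$ misses some cone $[s]$. Then $A \leq A \cap [s] \subseteq S$.

\underline{Case 2}: $A \setminus S$ is dense. Choose a countable dense $C \subseteq A \setminus S$. By $(*)$ and (H1), $h_{t_C}$ is a strictly decreasing map from $S$ into $A$, so $S \leq A^*$.
\end{proof}

For the remaining property, we need to know that $(*)$ can be read backwards.

\begin{lemma}\label{lem:back}
We have $A \cap R = P$. If $g \in G$ and $g + h_t(x) \in A$, then $t = t_C$ for some countable dense $C \subseteq A$, and $x \in A \setminus C$.
\end{lemma}

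\begin{proof}
Let $A'$ consist of $P$ and of all points $g' + h_{t_C}(x')$, where $g' \in G$, $C \subseteq A$ is countable dense and $x' \in A \setminus C$. Then $A'$ is an invariant subset of $A$ which contains $P$ and satisfies $(*)$. Hence $A' = A$, and (H3) gives $A \cap R = P$.

If $g + h_t(x) \in A$, then by (H3) it equals some $g' + h_{t_C}(x')$ as above. So $h_t(x)$ and $h_{t_C}(x')$ agree at all large $n$, and (H2) yields $t = t_C$ and $x = x'$.
\end{proof}

\subsection{No order-reversing self-map}

For $n \in \omega$ and $\bar g = (g_1, \dots, g_n) \in G^n$, define $W_{\bar g} \colon N^{n+1} \to N$ by
\[
W_{\bar g}(t_1, \dots, t_n, z) = g_n + h_{t_n}\bigl( \cdots g_2 + h_{t_2}( g_1 + h_{t_1}(z)) \cdots \bigr).
\]
For $n = 0$ this is the identity. These countably many maps have three properties.
\begin{enumerate}
\item[(W1)] For each $k$, two values of $W_{\bar g}$ agree on their first $k$ entries if and only if all corresponding arguments do.
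\item[(W2)] The sets $W_{\bar g}[N^n \times R]$ cover $A$.
\item[(W3)] If $W_{\bar g}(t_1, \dots, t_n, z) \in A$, then $t_1, \dots, t_n \in T$ and $z \in A$. If also $n \geq 1$, then $t_1 = t_C$ for some countable dense $C \subseteq A$ with $z \notin C$.
\end{enumerate}
Indeed, (W1) follows from (H2) and (W3) from Lemma~\ref{lem:back}, both by induction on $n$. The union of the sets in (W2) is invariant, contains $P$ and is closed under every $h_t$, so it contains $A$.

By (W1), $W_{\bar g}$ is an isometric embedding for the usual complete metrics, and thus a homeomorphism onto a closed set. In particular, the sets in (W2) are Borel.

\begin{prop}\label{prop:norev}
There is no strictly decreasing map $f \colon A \to A$.
\end{prop}

\begin{proof}
Suppose that $f$ is one. We first extend it to a Borel map $\hat f \colon N \to N$. For $s \in \Q^{k+1}$, let $J_s$ be the convex hull in $N$ of $\{x \in A : f(x) \in [s]\}$. For fixed $k$, these Borel sets are pairwise disjoint, as $f$ is decreasing. Put $\hat f(x)(k) = s(k)$ if $x \in J_s$ with $s \in \Q^{k+1}$, and $\hat f(x)(k) = 0$ if there is no such $s$.

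\begin{claim}
There are $n \in \omega$, $\bar g \in G^n$, $t_1, \dots, t_n \in N$ and $g \in G$ such that $f$ agrees with
\[
w(x) = W_{\bar g}(t_1, \dots, t_n, x + g)
\]
on a non-meager set $D \subseteq A$.
\end{claim}

\begin{proof}
Since $P$ is non-meager, (W2) gives $n$ and $\bar g$ for which the Borel set
\[
B = \{x \in R : \hat f(x) \in W_{\bar g}[N^n \times R]\}
\]
has non-meager intersection with $P$. Note that $B \cap P = B \cap Y$. Inverting $W_{\bar g}$, we obtain Borel maps $\tau_1, \dots, \tau_n \colon B \to N$ and $\rho \colon B \to R$ with
\[
\hat f(x) = W_{\bar g}\bigl(\tau_1(x), \dots, \tau_n(x), \rho(x)\bigr).
\]
For $x \in B \cap P$ this value lies in $A$, so (W3) gives $\tau_i(x) \in T$ and $\rho(x) \in A \cap R = P$. Thus all $n+1$ maps send $B \cap Y$ into $Y$. By Lemma~\ref{lem:Y}, there is a countable set $K$ such that their values at any $x \in B$ lie in $K \cup (x + G)$.

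For $x \in B \cap P$, we have $\tau_i(x) \notin R$ and $x + G \subseteq R$, so $\tau_i(x) \in K$ for every $i$. As $f$ is injective, only countably many of these $x$ can also have $\rho(x) \in K$. On the rest of $B \cap P$, the tuple $(\tau_1(x), \dots, \tau_n(x), \rho(x) - x)$ lies in the countable set $K^n \times G$. It is therefore constant on a non-meager set.
\end{proof}

Being non-meager, $D$ is dense in some cone $[s]$.

\begin{claim}
$f$ agrees with $w$ on all of $A \cap [s]$.
\end{claim}

\begin{proof}
Let $x \in A \cap [s]$ and $k \geq |s|$. Choose $a, b \in D \cap [x \res k]$ with $a < x < b$. By (W1), both $f(a) = w(a)$ and $f(b) = w(b)$ lie in the convex set $[w(x) \res k]$. Hence so does $f(x)$, which is between them. As $k$ was arbitrarily large, $f(x) = w(x)$.
\end{proof}

If $n = 0$, then $w$ is increasing, so it cannot agree with $f$ on the infinite set $D$. Thus $n \geq 1$. By (W3), applied to $w(x)$ for any $x \in D$, we have $t_1 = t_C$ for a countable dense $C \subseteq A$, and $t_1$ determines $C$. Since $C$ is dense, there is $x \in [s]$ with $x + g \in C$. By invariance, $x \in A$, and so
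\[
W_{\bar g}(t_1, \dots, t_n, x + g) = f(x) \in A.
\]
Now (W3) says that $x + g \notin C$, a contradiction.
\end{proof}

Proposition~\ref{prop:norev} is (1) of Theorem~\ref{thm:A}. Together with Lemma~\ref{lem:dich}, it completes the proof of that theorem, and hence of Theorem~\ref{thm:main}.

\section{Open questions}

Theorem~\ref{thm:main} gives negative answers to Questions 6.1 and 6.7 of \cite{SW}, which ask for models without real Hagendorf orders and without any Hagendorf orders. It also shows that $\CH$ together with a real Hagendorf order does not yield a Suslin tree (Question 6.4), because Jensen proved $\CH$ consistent with Suslin's hypothesis, cf.\ \cite{DJ}.

Question 6.5 asks whether, consistently, a real Hagendorf order of size $\cont \geq \aleph_2$ can be made strictly smaller by deleting countably many points. Our order $X$ has this property for every value of $\cont$. If a countable dense set is deleted from each copy of $A$, what remains embeds into $\omega \times A^* \leq A^*$, and so into a proper initial segment of $X$.

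Our method says nothing about the other class that Larson proposed.

\begin{quest}[Larson]
Can a Hagendorf order be $\sigma$-scattered?
\end{quest}

The size in Theorem~\ref{thm:main} cannot be lowered to $\aleph_1$, since under $\BA$ no real order of that size is Hagendorf \cite[Theorem 3.6]{SW}. On the other hand, each of $\CH$, $\BA$ and $\MA_{\aleph_1}$ provides some Hagendorf order of size $\aleph_1$.

\begin{quest}
Does $\ZFC$ prove that there is a Hagendorf order of size $\aleph_1$?
\end{quest}

\end{document}
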